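\documentclass[prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A sign-free lattice pairing-field approach to Fermi gases\\ with a relaxation bound independent of the time step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sign-free Monte Carlo process for the lattice pairing-field theory of spin-balanced fermions with contact attraction~$g$ and bound its relaxation in every dimension, at every temperature and coupling. On $V$ spatial sites at inverse temperature $\beta$, one relaxation time takes on average at most $\beta gV(26+132\Lambda\chi)$ updates. Here $\chi$ is the pair susceptibility and $\Lambda$ is the largest of the coupling, the one-particle energies and the temperature. In contrast to the recent polynomial bounds for this model, the number of time slices does not enter. Where $\chi$ is bounded, the result is optimal up to a constant among single-vertex algorithms. As a consequence, the ground-state energy of the attractive Hubbard model is obtained to accuracy $\varepsilon$ in $\widetilde O(V^{10}\varepsilon^{-5})$ arithmetic operations, down from $\widetilde O(V^{13}\varepsilon^{-13/2})$. We illustrate the process in $(0\!+\!1)$ dimensions, where the standard vertex update is exponentially slow.
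\end{abstract}
\maketitle

\section{Introduction}

Attractively interacting fermions bind into pairs, and at low temperature these pairs can form a superfluid~\cite{BCS}. In ultracold gases this can be followed from weakly bound Cooper pairs to tightly bound molecules~\cite{Zwerger}. Since most of this range has no small parameter, quantitative predictions rest largely on lattice Monte Carlo calculations.

We consider the spin-balanced gas on $V=N_x^d$ sites of unit spacing,
\begin{equation}
\hat H=\sum_{\sigma,\mathbf r,\mathbf r'}\hat\psi^\dagger_{\sigma\mathbf r}K_{\mathbf r\mathbf r'}\hat\psi_{\sigma\mathbf r'}
-g\sum_{\mathbf r}\hat\Delta^\dagger_{\mathbf r}\hat\Delta_{\mathbf r}\,,\qquad
\hat\Delta_{\mathbf r}=\hat\psi_{\downarrow\mathbf r}\hat\psi_{\uparrow\mathbf r}\,,
\label{eq:H}
\end{equation}
with $g>0$. The real symmetric matrix $K$ contains the kinetic energy, the chemical potential and, if desired, a trap.

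Ehmann, Drut and Braun~\cite{EDB} formulated this model on a spacetime lattice in terms of a complex pairing field, whose two-point function is the pair propagator. Their action is complex even for the balanced gas, in line with earlier experience of pairing decouplings~\cite{BS}. They used complex Langevin dynamics and tested it in $0+1$ dimensions, without a convergence guarantee. Sign-free representations of the balanced gas are well known. They use either a density field~\cite{BSS} or an expansion in interaction vertices~\cite{Rubtsov,Burovski,Goulko,Bag}. Positive weights alone, however, do not bound autocorrelation times.

Polynomial bounds were obtained very recently, following algorithms for counting common bases of two matroids~\cite{OpenAI,ChenLiu}. Rayudu, Takahashi, Parekh and Zhao~\cite{RTPZ} showed that a determinantal worm chain has a spectral gap of at least $\lambda/(2|\mathcal K|)$. Here $|\mathcal K|$ is proportional to the number of spacetime sites and $\lambda$ is a small defect weight. Yang \emph{et al.}~\cite{Yang} gave the best explicit cost known to us. It is $\widetilde O(D^{7/4})$ matrix updates and $\widetilde O(D^{13/4})$ operations for the ground-state energy, with $D$ again proportional to the number of spacetime sites.\footnote{$\widetilde O$ suppresses logarithmic factors. Both works cover more general interactions than Eq.~\eqref{eq:H}.} These bounds diverge as the time step $a_\tau$ goes to zero, although the mean number of vertices remains below $\beta gV$.

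In the present work we remove this divergence and relate the relaxation time to the pair susceptibility. In Sec.~\ref{sec:form} we pass from the pairing field to its vertex representation. In Sec.~\ref{sec:proc} we define the process and prove our main results, Eqs.~\eqref{eq:gap} and~\eqref{eq:R}. The proof starts from an operator version of the Bochner argument of Chen and Liu~\cite{ChenLiu}. The new step is a trial state that uses the first-order time derivative in the action to gain a factor $a_\tau$. Section~\ref{sec:cost} treats the cost of computing observables, Sec.~\ref{sec:zero} the zero-dimensional model, and Sec.~\ref{sec:conc} contains our conclusions.

\section{Pairing-field formalism on the lattice}
\label{sec:form}

\subsection{Preliminaries}

We use $N_\tau\ge2$ time slices of width $a_\tau=\beta/N_\tau$ and label the $n=N_\tau V$ spacetime sites by $x,y,z$. The site $i$ time steps after $y$ is denoted by $y+i\hat\tau$. We set
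\begin{equation}
\bar g=a_\tau g\,,\qquad \gamma=\sqrt{\bar g}\,,\qquad \bar K=a_\tau K\,,\qquad B=1-\bar K\,,\qquad k=\bar gn=\beta gV\,.
\end{equation}
The action of Ref.~\cite{EDB} has $B=e^{\bar\mu}+D_\Delta/(2m)$, where $\bar\mu=a_\tau\mu$ and $D_\Delta$ is the rescaled lattice Laplacian. We assume $B\succeq0$, which holds for small $a_\tau$.

After the conjugate Grassmann fields are relabeled by one time step, the free fermion matrix $Q$ acts on antiperiodic functions as
\begin{equation}
(Qv)_y=v_{y+\hat\tau}-v_y+(\bar Kv)_y\,.
\label{eq:Q}
\end{equation}
With a periodic pairing field $\phi$ and a normalized Gaussian measure, the partition function is
\begin{equation}
Z=\int\mathcal D(\phi^*,\phi)\,e^{-\bar g\phi^\dagger\phi}\det\mathcal M\,,\qquad
\mathcal M=\begin{pmatrix}Q&-\bar g\Diag\phi\\ \bar g\Diag\phi^*&Q^{\intercal}\end{pmatrix}.
\label{eq:Z}
\end{equation}

\subsection{Vertex representation}

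The Cauchy--Binet and Jacobi formulas give
\begin{equation}
\det\mathcal M=\sum_{|S|=|S'|}\bar g^{2|S|}\,(\det Q_{S^c,S'^c})^2\prod_{x\in S}\phi_x\prod_{y\in S'}\phi_y^*\,,
\end{equation}
where the rows in $S$ and the columns in $S'$ are deleted. The sign problem is thus due entirely to the phases of $\phi$, and these can be integrated exactly.

For a set $A$ of sites, called vertices, let $Q_{A^c}=Q_{A^c,A^c}$. We write $A\pm y$ for the addition or removal of a vertex, and define
\begin{equation}
\Psi(A)=\gamma^{|A|}\det Q_{A^c}\,,\qquad
\Psi_{yx}(A)=\gamma^{|A|}(\adj Q_{A^c})_{yx}\,,
\end{equation}
with $\Psi_{yx}(A)=0$ if $x\in A$ or $y\in A$. The Gaussian integrals then yield
\begin{equation}
Z=\sum_A\Psi(A)^2\,,\qquad
\langle\phi_y\phi_x^*\rangle=\frac{\delta_{xy}}{\bar g}+C_{yx}\,,\qquad
C_{yx}=\frac1Z\sum_A\Psi_{yx}(A)^2\,.
\label{eq:dual}
\end{equation}
This is the discrete-time form of the known expansion~\cite{Rubtsov,Burovski,Bag}. We shall sample $\pi(A)=\Psi(A)^2/Z$. The static pair susceptibility is
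\begin{equation}
\chi=\frac{a_\tau}{n}\sum_{x,y}C_{yx}\,,
\end{equation}
the lattice version of $V^{-1}\sum_{\mathbf r,\mathbf r'}\int_0^\beta d\tau\,\langle\hat\Delta_{\mathbf r}(\tau)\hat\Delta^\dagger_{\mathbf r'}(0)\rangle$.

It is convenient to collect these amplitudes in polynomials of formal variables $s_x$. With $\mathsf s=\Diag(s)$, the numbers $\Psi(A)$ and $\Psi_{yx}(A)$ are the coefficients of $\prod_{z\in A}s_z$ in $\det(Q+\gamma\mathsf s)$ and in $\adj(Q+\gamma\mathsf s)_{yx}$. Cramer's rule therefore reads, for $x\notin A$,
\begin{equation}
\sum_zQ_{yz}\Psi_{zx}(A)+\gamma\,1_{y\in A}\Psi_{yx}(A-y)=\delta_{xy}\Psi(A)\,,\qquad
\gamma\Psi_{xx}(A)=\Psi(A+x)\,.
\label{eq:cramer}
\end{equation}

\subsection{Bounds from the transfer matrix}

By the standard correspondence between Grassmann integrals and normal-ordered operators~\cite{Lee}, $Z=\Tr\mathcal T^{N_\tau}$ with
\begin{equation}
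\mathcal T=\;:\!e^{-a_\tau\hat H}\!:\;=\sum_{S}\bar g^{|S|}\hat\Delta_S^\dagger\,\Gamma\,\hat\Delta_S\succeq0\,.
\end{equation}
Here $S$ runs over sets of spatial sites, $\hat\Delta_S=\prod_{\mathbf r\in S}\hat\Delta_{\mathbf r}$, and $\Gamma\succeq0$ is the second quantization of $B$. Likewise, $ZC_{yx}$ has the form $\Tr(\mathcal T^j\hat\Delta_{\mathbf r}\mathcal T^{N_\tau-j}\hat\Delta^\dagger_{\mathbf r'})$ with $0\le j\le N_\tau$. H\"older's inequality for Schatten norms gives $C_{yx}\le1$. Since $\pi(x\in A)=\bar gC_{xx}$, we obtain
\begin{equation}
\pi(x\in A)\le\bar g\,,\qquad \langle|A|\rangle\le k\,,\qquad 0\le\frac{\partial\ln Z}{\partial\bar g}\le n\,,\qquad\chi\le\beta V\,.
\label{eq:apriori}
\end{equation}

\section{Sampling process and its relaxation}
\label{sec:proc}

\subsection{Update rates}

Let $\Lambda=\max(g,\|K\|,1/\beta)$ and
\begin{equation}
L=\max\Big\{1,\min\Big(N_\tau,\Big\lfloor\frac{1}{2\max(\bar g,\|\bar K\|)}\Big\rfloor\Big)\Big\}\,.
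\end{equation}
Then $1/L\le4a_\tau\Lambda$. Moreover, either $L=1$ or
\begin{equation}
\bar gL\le\tfrac12\,,\qquad\|\bar K\|L\le\tfrac12\,.
\label{eq:Lcond}
\end{equation}
We denote by $\ell(y,A)$ the number of time steps from $y$ to the next vertex on the same spatial site, capped at $L$:
\begin{equation}
\ell(y,A)=\min\big(\{L\}\cup\{i\ge1:\,y+i\hat\tau\in A\}\big)\,.
\end{equation}
As $L\le N_\tau$, it does not depend on whether $y$ itself belongs to $A$. For $y\notin A$ we assign to the transition between $A$ and $A+y$ the weight
\begin{equation}
c(A,y)=\bar g\Big[2\Psi_{yy}(A)^2+\frac{11}{\ell(y,A)}\sum_{x\ne y}\Psi_{yx}(A)^2\Big].
\label{eq:c}
\end{equation}
The process runs in a continuous Monte Carlo time $t$. It inserts $y$ at rate $c(A,y)/\Psi(A)^2$ and removes it again at rate $c(A,y)/\Psi(A+y)^2$, so it obeys detailed balance with respect to $\pi$.\footnote{Under $B\to B+u$, each $\det Q_{A^c}$ is a polynomial in $u$ with leading coefficient $\pm1$. Hence no $\Psi(A)$ vanishes, except for finitely many chemical potentials. We exclude these when speaking of the process. Inequalities~\eqref{eq:gap} and~\eqref{eq:R} hold without exception.}

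The first term in Eq.~\eqref{eq:c} is the usual insertion and removal of a vertex. The second is a sum of the off-diagonal weights known from worm algorithms~\cite{Burovski,RTPZ}.

We shall prove two statements for all $V$, $N_\tau$, $\beta$, $g$ and $K$. First, every function $F$ of the configuration satisfies
\begin{equation}
\Var_\pi F\le\frac1Z\sum_A\sum_{y\notin A}c(A,y)\,\big[F(A+y)-F(A)\big]^2 .
\label{eq:gap}
\end{equation}
The right-hand side is the Dirichlet form of the process, so \emph{its spectral gap is at least one}. Second, the mean number of updates per unit Monte Carlo time in equilibrium obeys
\begin{equation}
R:=\frac2Z\sum_A\sum_{y\notin A}c(A,y)\le\beta gV\,(26+132\,\Lambda\chi)\,.
\label{eq:R}
\end{equation}

\subsection{Stability of Cramer's rule}

Our first step is to show that an approximate solution of Eq.~\eqref{eq:cramer} is close to a multiple of $\Psi$. Let $\Phi(A)$ and $X_{yx}(A)$ be arbitrary real numbers, with $X_{yx}(A)=0$ if $x\in A$ or $y\in A$. For $x\notin A$ we define the residuals
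\begin{align}
E_{yx}(A)&=\sum_zQ_{yz}X_{zx}(A)+\gamma\,1_{y\in A}X_{yx}(A-y)-\delta_{xy}\Phi(A)\,,\nonumber\\
E'_x(A)&=\gamma X_{xx}(A)-\Phi(A+x)\,.
\label{eq:res}
\end{align}
We claim that
\begin{equation}
\min_{\alpha\in\mathbb R}\sum_A\big[\Phi(A)-\alpha\Psi(A)\big]^2\le\sum_x\sum_{A\not\ni x}\Big[E'_x(A)^2+\sum_yE_{yx}(A)^2\Big].
\label{eq:stab}
\end{equation}
The proof follows the overlap penalty and the Bochner-type argument of Ref.~\cite{ChenLiu} (see also Ref.~\cite{BCDP}), but applies them to amplitudes instead of probabilities. This matters below, because it allows $X$ to be chosen freely.

\subsubsection{An auxiliary Hamiltonian}

Consider the real Fock space with two auxiliary fermion modes $e_x,f_x$ for each site. We label the $2n$ modes by $u,v$, write $\bar u$ for the other mode on the site of $u$, and denote the annihilation and number operators by $c_u$ and $n_u$. Let $W\subset\mathbb R^{2n}$ be the $n$-dimensional span of
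\begin{equation}
w_y=\sum_zQ_{zy}e_z+\gamma f_y\,,
\end{equation}
let $P$ be the orthogonal projector onto $W^\perp$, and let $\Upsilon=w_1\wedge\dots\wedge w_n$. For $\kappa\ge1$ we introduce
\begin{equation}
J=\kappa^{-\sum_xn_{e_x}n_{f_x}}\,,\qquad
\tilde c_u=Jc_uJ^{-1}=c_u\kappa^{n_{\bar u}}\,,\qquad
\mathcal H=\sum_{u,v}P_{uv}\tilde c_u^\dagger\tilde c_v\succeq0\,.
\end{equation}
An $n$-particle state $\Theta$ is annihilated by $\mathcal H$ precisely when $J^{-1}\Theta$ has no particle in $W^\perp$, that is, when $\Theta\propto J\Upsilon$.

The $\tilde c_u$ anticommute among themselves. The only nonzero mixed anticommutators are
\begin{equation}
\{\tilde c_u,\tilde c_u^\dagger\}=1+(\kappa^2-1)n_{\bar u}\,,\qquad
\{\tilde c_u,\tilde c_{\bar u}^\dagger\}=-(\kappa^2-1)\,c_{\bar u}^\dagger c_u\,.
\end{equation}
For any state $\Theta$, put $\xi_u=\sum_vP_{uv}\tilde c_v\Theta$ and $\Xi_{vu}=\tilde c_v\tilde c_u\Theta$. Then $\mathcal H\Theta=\sum_u\tilde c_u^\dagger\xi_u$ and $\tilde c_v\xi_u=(\Xi P)_{vu}$. Using the antisymmetry of $\Xi$, we find
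\begin{align}
\|\mathcal H\Theta\|^2&=\sum_{u,v}\langle\xi_u,\{\tilde c_u,\tilde c_v^\dagger\}\xi_v\rangle-\sum_{u,v}\langle\tilde c_v\xi_u,\tilde c_u\xi_v\rangle\nonumber\\
&=\sum_u\|\xi_u\|^2+(\kappa^2-1)\sum_x\|c_{f_x}\xi_{e_x}-c_{e_x}\xi_{f_x}\|^2+\sum_{u,v}\|(P\Xi P)_{uv}\|^2 .
\end{align}
The first sum in the last line equals $\langle\Theta,\mathcal H\Theta\rangle$. Thus $\mathcal H^2\succeq\mathcal H$, and every nonzero eigenvalue of $\mathcal H$ is at least one. For $n$-particle states this means
\begin{equation}
\min_\alpha\|\Theta-\alpha J\Upsilon\|^2\le\langle\Theta,\mathcal H\Theta\rangle\,.
\label{eq:Hgap}
\end{equation}

\subsubsection{The limit of infinite penalty}

Let $|A\rangle$ be the ordered wedge product containing $f_x$ for $x\in A$ and $e_x$ otherwise. Its coefficient in $\Upsilon$ is $\Psi(A)$. Hence $J\Upsilon\to\sum_A\Psi(A)|A\rangle$ as $\kappa\to\infty$, and this limit is nonzero. For $x\notin A$ we define the orthonormal states $|x,A\rangle=c_{e_x}|A\rangle=c_{f_x}|A+x\rangle$, and we choose
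\begin{equation}
\Theta=\sum_A\Phi(A)|A\rangle+\frac{\gamma}{\kappa}\sum_{A}\sum_{\substack{x,y\notin A\\ x\ne y}}X_{yx}(A)\,c^\dagger_{f_y}|x,A\rangle\,.
\end{equation}
The left-hand side of Eq.~\eqref{eq:Hgap} tends to that of Eq.~\eqref{eq:stab}.

On the right-hand side, the second sum in $\Theta$ survives the limit only when a particle is removed from the doubly occupied site $y$. Here $c_{f_y}c^\dagger_{f_y}|x,A\rangle=|x,A\rangle$ and $c_{e_y}c^\dagger_{f_y}|x,A\rangle=-|x,A+y\rangle$. Therefore $\tilde c_u\Theta\to\sum_{x,A}p_u(x,A)|x,A\rangle$, with the vectors
\begin{equation}
p(x,A)=\Phi(A)e_x+\Phi(A+x)f_x+\gamma\sum_{y\notin A+x}X_{yx}(A)f_y-\gamma\sum_{y\in A}X_{yx}(A-y)e_y\,.
\end{equation}
It follows that $\langle\Theta,\mathcal H\Theta\rangle\to\sum_{x,A}\|Pp(x,A)\|^2$. Now $\|Pp\|$ is the distance of $p$ from $W$, and
\begin{equation}
\sum_yX_{yx}(A)\,w_y-p(x,A)=\sum_yE_{yx}(A)\,e_y+E'_x(A)f_x\,.
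\end{equation}
This proves Eq.~\eqref{eq:stab}.

\subsection{Removing the time step}
\label{sec:spread}

To derive Eq.~\eqref{eq:gap} we set $\Phi=F\Psi$, so that the left-hand side of Eq.~\eqref{eq:stab} is $Z\Var_\pi F$. We fix $x$, let $A$ run over the sets not containing $x$, and suppress $x$ where possible.

The obvious choice $X_{yx}=F\Psi_{yx}$ leaves, by Eq.~\eqref{eq:cramer}, a residual $E_{yx}$ concentrated on the vertices,
\begin{equation}
\rho^0_y(A)=\gamma\Psi_{yx}(A-y)\big[F(A-y)-F(A)\big]\,,\qquad y\in A\,.
\end{equation}
This would give Eq.~\eqref{eq:gap} with $\ell\equiv1$, and an update rate of order $k\chi/a_\tau$. We avoid this by spreading each residual over the time interval up to the next vertex. If $L=1$, the obvious choice already suffices, so we may assume Eq.~\eqref{eq:Lcond}.

For $z\in A$ and $\ell=\ell(z,A)$, let $\zeta^{z,A}$ be the ramp
\begin{equation}
\zeta^{z,A}_{z+i\hat\tau}=1-\frac i\ell\quad(1\le i\le\ell-1)\,,
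\end{equation}
which is zero at all other sites. Let $\omega^{z,A}$ equal $1/\ell$ at the sites $z+i\hat\tau$ with $0\le i\le\ell-1$, and zero elsewhere. Both functions are continued antiperiodically across the temporal boundary. The ramp vanishes on $A$, and the windows of different $z\in A$ are disjoint. From Eq.~\eqref{eq:Q},
\begin{equation}
Q\zeta^{z,A}=\delta_z-\omega^{z,A}+\bar K\zeta^{z,A}\,,\qquad
\|\omega^{z,A}\|^2=\frac1\ell\,,\qquad\|\zeta^{z,A}\|^2\le\frac\ell3\le\frac{L^2}{3\ell}\,.
\label{eq:ramp}
\end{equation}
We now choose
\begin{equation}
X_{yx}(A)=F(A)\Psi_{yx}(A)-\sum_{z\in A}\rho_z(A)\,\zeta_y^{z,A}\,.
\end{equation}
The correction creates new point residuals in configurations with one more vertex. These are cancelled as well if we define $\rho$ by recursion in $|A|$:
\begin{equation}
\rho_y(A)=\rho_y^0(A)-\gamma\sum_{z\in A-y}\rho_z(A-y)\,\zeta_y^{z,A-y}\,,\qquad y\in A\,.
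\label{eq:rec}
\end{equation}
Inserting this into Eq.~\eqref{eq:res} and using Eq.~\eqref{eq:ramp}, we are left with
\begin{align}
E_{yx}(A)&=\sum_{z\in A}\rho_z(A)\big(\omega^{z,A}-\bar K\zeta^{z,A}\big)_y\,,\nonumber\\
E'_x(A)&=\Psi(A+x)\big[F(A)-F(A+x)\big]-\gamma\sum_{z\in A}\rho_z(A)\,\zeta_x^{z,A}\,.
\label{eq:newres}
\end{align}

We estimate these in the norm
\begin{equation}
\tn{\rho}^2=\sum_{A\not\ni x}\sum_{z\in A}\frac{\rho_z(A)^2}{\ell(z,A)}\,.
\end{equation}
At most one $z$ contributes to the sum in Eq.~\eqref{eq:rec}. Conversely, a given $\rho_z(A')$ with $\ell=\ell(z,A')$ feeds only the entries with $y=z+i\hat\tau$, $1\le i<\ell$, and $A=A'+y$. For these, $\ell(y,A)\ge\ell-i$. Its contribution to the squared norm of the last term in Eq.~\eqref{eq:rec} is thus at most
\begin{equation}
\bar g\,\rho_z(A')^2\sum_{i=1}^{\ell-1}\frac{(1-i/\ell)^2}{\ell-i}\le\frac{\bar g}{2}\rho_z(A')^2\le\frac14\,\frac{\rho_z(A')^2}{\ell}\,.
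\end{equation}
Hence $\tn\rho\le\tn{\rho^0}+\tfrac12\tn\rho$, that is, $\tn\rho\le2\tn{\rho^0}$.

Because the windows are disjoint and $|\zeta|\le1$, Eqs.~\eqref{eq:ramp} and~\eqref{eq:newres} give
\begin{align}
\sum_{A\not\ni x}\sum_yE_{yx}(A)^2&\le\Big(1+\frac{\|\bar K\|L}{\sqrt3}\Big)^2\tn\rho^2\le\frac53\tn\rho^2,\nonumber\\
\sum_{A\not\ni x}E'_x(A)^2&\le2\sum_{A\not\ni x}\Psi(A+x)^2\big[F(A+x)-F(A)\big]^2+2\bar gL\,\tn\rho^2 .
\end{align}
The terms containing $\rho$ add up to at most $\frac83\tn\rho^2\le11\tn{\rho^0}^2$. Finally, we sum over $x$ and use $\Psi(A+x)^2=\bar g\Psi_{xx}(A)^2$ together with
\begin{equation}
\sum_x\tn{\rho^0}^2=\sum_A\sum_{y\notin A}\frac{\bar g}{\ell(y,A)}\sum_{x\ne y}\Psi_{yx}(A)^2\big[F(A+y)-F(A)\big]^2 .
\end{equation}
Equation~\eqref{eq:stab} then becomes Eq.~\eqref{eq:gap}.

\subsection{Number of updates}

The first term of Eq.~\eqref{eq:c} contributes $4\langle|A|\rangle$ to $R$. In the second term, the factor $1/\ell$ is large just before an existing vertex. There, however, the amplitude is suppressed by the Pauli principle, as the following Hardy-type estimate shows.

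For $L=1$ we have $R\le4\langle|A|\rangle+22\bar g\sum_{x,y}C_{yx}$ directly, so assume again Eq.~\eqref{eq:Lcond}. Fix $A$ and $x\notin A$, and put $v_y=\Psi_{yx}(A)$. Suppose that $y\notin A$ and $\ell=\ell(y,A)<L$. Then $y+\ell\hat\tau$ is a vertex, where $v$ vanishes. On the interval $I_y=\{y+i\hat\tau:0\le i<\ell\}$, which contains no vertex, Eq.~\eqref{eq:cramer} states that $(Qv)_z=\delta_{zx}\Psi(A)$. Summing over $I_y$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}
\frac{v_y^2}{\ell}\le2\sum_{z\in I_y}(\bar Kv)_z^2+\frac{2\Psi(A)^2}{\ell}\,1_{x\in I_y}\,.
\end{equation}
Each $z$ lies in at most $L$ of these intervals. There are at most $L|A|$ such sites $y$, and $\sum_x1_{x\in I_y}=\ell$. Including the sites with $\ell=L$ and summing over $x$, we arrive at
\begin{equation}
\sum_{x,y\notin A}\frac{\Psi_{yx}(A)^2}{\ell(y,A)}\le\Big(\frac1L+2L\|\bar K\|^2\Big)\sum_{x,y}\Psi_{yx}(A)^2+2L|A|\,\Psi(A)^2 .
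\end{equation}
The bracket is at most $3/(2L)$, and $\bar gL\le\frac12$. In both cases, therefore,
\begin{equation}
R\le26\langle|A|\rangle+33\,\frac{\bar g}{L}\sum_{x,y}C_{yx}\,.
\end{equation}
With $1/L\le4a_\tau\Lambda$ and $\langle|A|\rangle\le k$, this proves Eq.~\eqref{eq:R}.

For a converse, consider any reversible process with stationary law $\pi$ that changes one vertex per update, and let $R'$ be its mean update rate. For any signs $\eta_x=\pm1$, the function $F=\sum_{x\in A}\eta_x$ has Dirichlet form $R'/2$. Averaged over the signs, its variance is $\sum_xp_x(1-p_x)$, where $p_x=\pi(x\in A)\le\bar g$. The variational principle then gives
\begin{equation}
R'/\mathrm{gap}\ge2(1-\bar g)\langle|A|\rangle\,.
\end{equation}
The ratio $\langle|A|\rangle/k$ is the lattice double occupancy. If it stays away from zero and $\Lambda\chi$ stays bounded, as in a normal phase at fixed density, then Eq.~\eqref{eq:R} is optimal up to a constant for $\bar g\le\frac12$.

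At a critical point with $\chi\sim N_x^{2-\eta}$, Eq.~\eqref{eq:R} bounds the dynamic exponent by $2-\eta$, in sweeps of $k$ updates. In any phase, Eq.~\eqref{eq:apriori} gives $R\le k(26+132\Lambda\beta V)$.

\section{Computation of observables}
\label{sec:cost}

\subsection{Cost of an update}

We count exact arithmetic operations and assume that $K$ has $O(V)$ nonzero entries. Let $G^A=(Q_{A^c})^{-1}$, extended by zeros. By Eq.~\eqref{eq:cramer}, the insertion and removal rates of $y$ are
\begin{equation}
\bar g\Big[2(G^A_{yy})^2+\frac{11}{\ell(y,A)}\sum_{x\ne y}(G^A_{yx})^2\Big]
\qquad\text{and}\qquad
2+\frac{11}{\ell(y,A)}\sum_{x\notin A}(QG^A)_{yx}^2\,,
\end{equation}
respectively. They require only the diagonal of $G^A$ and the row norms of $G^A$ and $QG^A$.

The matrix $G=Q^{-1}$ or its transpose is applied to a vector in $O(n+V^2)$ operations, by propagating in time and using a stored copy of $(1+B^{N_\tau})^{-1}$ for the boundary condition. We also store $(G_{AA})^{-1}$, since $G^A=G-G_{\cdot A}(G_{AA})^{-1}G_{A\cdot}$. An update changes $G^A$ by a matrix of rank one,
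\begin{equation}
G^{A+y}=G^A-G^A_{\cdot y}\,G^A_{y\cdot}/G^A_{yy}\,.
\end{equation}
All diagonal entries and row norms can thus be refreshed with a fixed number of matrix-vector products. An update costs $O(n+V^2+|A|^2)$ operations. By time-translation invariance, the initialization at $A=\emptyset$ costs $O(Vn+V^3\ln N_\tau)$.

\subsection{Pair propagator and partition function}

By Eq.~\eqref{eq:gap}, the time average of any observable $F$ over a stationary run of length $t$ has variance at most $2\Var_\pi F/t$. This includes the full momentum- and frequency-dependent pair propagator, since $C_{yx}=\langle(G^A_{yx})^2\rangle_\pi$. For this estimator we control the autocorrelations, but we have no bound on the static variance.

For the partition function we can give a complete guarantee. Let $k\ge1$, and let $\chi_*\le\beta V$ be a bound on $\chi$ for all couplings between $0$ and $g$. We show in App.~\ref{app} that, starting from $A=\emptyset$, one obtains $Z$ to relative error $\delta$ with probability at least $3/4$ using
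\begin{equation}
\widetilde O\big(k^2(1+\Lambda\chi_*)/\delta^{2}\big)\ \text{updates, of }\ \widetilde O(n+V^2+k^2)\ \text{operations each}.
\label{eq:fpras}
\end{equation}
The number of updates does not depend on $N_\tau$.

To compare with Ref.~\cite{Yang}, consider the ground-state energy $E_0$ of Eq.~\eqref{eq:H} on a graph of bounded degree. Let $g$ be fixed, let the entries of $K$ be bounded, and let $\varepsilon\le1$. The Hamiltonian is a sum of $O(V)$ bounded monomials, so $\|\mathcal T-1+a_\tau\hat H\|=O(a_\tau^2V^2)$ for $a_\tau V\le1$. The Fock space has dimension $4^V$, and hence
\begin{equation}
-\beta^{-1}\ln Z=E_0+O(a_\tau V^2)+O(V/\beta)\,.
\end{equation}
It suffices to take $a_\tau=\Theta(\varepsilon/V^2)$, $\beta=\Theta(V/\varepsilon)$ and constant $\delta$. Then $k=\Theta(V^2/\varepsilon)$, $n=\Theta(k^2)$ and $\chi_*=O(k)$, so Eq.~\eqref{eq:fpras} gives
\begin{equation}
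\widetilde O(k^5)=\widetilde O(V^{10}\varepsilon^{-5})
\end{equation}
operations, with no assumption about the phase. For the same models, Theorem~1.1 of Ref.~\cite{Yang} gives $\widetilde O(V^{13}\varepsilon^{-13/2})$.

\section{Application: Fermions in zero dimensions}
\label{sec:zero}

The benchmark model of Ref.~\cite{EDB} shows why the second term in Eq.~\eqref{eq:c} is needed. For $V=1$ and $B=b\ge0$ we have
\begin{equation}
\Psi(\emptyset)^2=(1+b^{N_\tau})^2\,,\qquad
\Psi(A)^2=\bar g^{|A|}b^{2(N_\tau-|A|)}\quad(A\ne\emptyset)\,,
\end{equation}
and therefore $Z=1+2b^{N_\tau}+(b^2+\bar g)^{N_\tau}$. We take $\bar g\le\frac12$ and $k=\beta g\ge1$, and tune to $b^2+\bar g=1$. This is the lattice version of $\mu=-g/2$, where the empty and the paired state are degenerate. Here $b^{2N_\tau}\le e^{-k}$, $2\le Z\le4$ and $\langle|A|\rangle=k/Z$.

The standard process has $c(A,y)=\bar g\Psi_{yy}(A)^2$. For the indicator function of $A=\emptyset$, its Dirichlet form is $kb^{2N_\tau-2}/Z\le ke^{-k}$, whereas the variance is $(1-b^{2N_\tau})/4\ge1/7$. Its gap is thus at most $7ke^{-k}$. Since it makes $2k/Z\ge k/2$ updates per unit time, it needs at least $e^{\beta g}/14$ updates per relaxation time.

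For our process, $\Lambda=g$ and $\chi\le\beta$. Equation~\eqref{eq:R} then gives at most $26\beta g+132(\beta g)^2$ updates per relaxation time, for every admissible $N_\tau$.

\section{Conclusions}
\label{sec:conc}

We have shown that the lattice pairing-field theory of the balanced Fermi gas can be sampled in any dimension without a sign problem and with a proven relaxation time. The number of updates is controlled by two physical quantities, the expansion order $\beta gV$ and the pair susceptibility, and it does not grow as the time step is reduced. Where the susceptibility is bounded, it is linear in the spacetime volume.

Some limitations should be noted. Spin or mass imbalance destroys the squared form of the weights and is not covered. We do not claim that the factor $\chi$ is needed in the superfluid phase. The cost of a single update still grows with the lattice size, and our operation counts assume exact arithmetic. The constants have not been optimized, and a numerical study is left for future work.

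\appendix
\section{Annealing in the coupling}
\label{app}

We derive Eq.~\eqref{eq:fpras} by annealed importance sampling~\cite{Neal}, which Ref.~\cite{Yang} uses along a different path. Choose an integer $I=\widetilde O(k)$ such that $h=k/I\le1/(1+\ln I)$. Let $Z_i$ and $\pi_i$ refer to the coupling $\bar g_i=i\bar g/I$, and keep $L$ fixed. The value $Z_0=\det(1+B^{N_\tau})^2$ is known.

With $Y_i(A)=(1-1/i)^{|A|}\in[0,1]$ and $0^0=1$, Eq.~\eqref{eq:apriori} gives
\begin{equation}
\langle Y_i\rangle_i=Z_{i-1}/Z_i\ge e^{-h}\ge e^{-1}\,,\qquad\pi_{i-1}\le e\,\pi_i\,.
\end{equation}
Let $v_i=\ln(\langle Y_i^2\rangle_i/\langle Y_i\rangle_i^2)$. Then $v_1=\ln(Z_1/Z_0)$. For $i\ge2$, the second moment involves the coupling $\bar g_{i-1}^2/\bar g_i=\bar g_{i-2}+\bar g/(iI)$, so Eq.~\eqref{eq:apriori} implies
\begin{equation}
v_i\le\frac hi+\ln\frac{Z_i}{Z_{i-1}}-\ln\frac{Z_{i-1}}{Z_{i-2}}\,.
\end{equation}
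The sum telescopes to $\sum_iv_i\le h(1+\ln I)\le1$.

A run starts from $A_0=\emptyset$. It obtains $A_i$ from $A_{i-1}$ by evolving for a time $t$ at coupling $\bar g_i$, and it returns $\Pi=\prod_{i=1}^IY_i(A_i)$. For $p=0,1,2$, let $\nu_i$ be the law of $A_i$, reweighted by $\prod_{j<i}Y_j(A_j)^p$ and normalized. Put $\|\nu\|_i^2=\sum_A\nu(A)^2/\pi_i(A)$ and $\theta=18e^{-t}\le1/30$. We claim that $\|\nu_i-\pi_i\|_i\le\theta$.

Indeed, suppose that this holds for $i-1\ge1$. Then $Y_{i-1}^p$ has mean at least $e^{-2}-\theta\ge1/10$ under $\nu_{i-1}$. After reweighting by it, the measure has norm at most $10(1+\theta)$ in $\|\cdot\|_{i-1}$, and hence at most $10\sqrt e\,(1+\theta)\le18$ in $\|\cdot\|_i$. For $i=1$ the initial measure $\pi_0$ obeys the same bound. By Eq.~\eqref{eq:gap}, the evolution contracts the deviation from $\pi_i$ by $e^{-t}$, which proves the claim.

It follows that
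\begin{equation}
\mathbb E\,\Pi^p=\prod_{i=1}^I\langle Y_i^p\rangle_i\,\big[1+O(\theta)\big]\,.
\end{equation}
We take $t=\ln(I/\delta^3)+t_0$ with a sufficiently large constant $t_0$. Then $\mathbb E\,\Pi$ equals $Z_0/Z$ up to a relative error $\delta/4$, and $\mathbb E\,\Pi^2\le2e\,(\mathbb E\,\Pi)^2$. By Chebyshev's inequality, $O(\delta^{-2})$ independent runs determine $Z$ to relative error $\delta$ with probability at least $9/10$.

It remains to count the work. The claim with $p=0$ shows that, outside an event of probability at most $\theta$, stage $i$ starts from a measure bounded by $\pi_{i-1}\le e\,\pi_i$. These events have small total probability over all stages and runs. Outside them, each stage makes on average at most $e\,t\,k(26+132\Lambda\chi_*)$ updates.

The configurations also stay small. At each coupling, Eq.~\eqref{eq:apriori} and $C_{yx}\le1$, applied at twice that coupling, give
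\begin{equation}
\sum_A\sum_{y\notin A}2^{|A|}c(A,y)\le11\,\bar gn^2\,Z(2\bar g)\le11\,\bar gn^2e^kZ(\bar g)\,.
\end{equation}
With high probability, no update therefore reaches more than $2k+O(\ln(nk/\delta))$ vertices. We stop the calculation if this size is exceeded, or if the number of updates exceeds a large constant times the bound on its mean. By Markov's inequality, the total failure probability is below $1/4$. This proves Eq.~\eqref{eq:fpras}.

\end{document}
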